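\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{{\R^d}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\n}{{(n)}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hL}{\widehat{L}}
\newcommand{\Bbs}{B_{\mathrm{bs}}(\Ga_0)}
\newcommand{\pair}[2]{\langle\!\langle #1,#2\rangle\!\rangle}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{Binary jumps in continuum. A short construction of the non-equilibrium evolution and its Vlasov-type limit}
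\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a dynamics of binary jumps, the points of an infinite configuration in
$\R^d$ move two at a time. Finkelshtein, Kondratiev, Kutoviy and Lytvynov
proved that a state with exponentially bounded correlation functions evolves,
for a finite time, through states of the same kind, and they found the
Vlasov-type limit of this evolution. We give a short self-contained proof of
these results, with the same time interval and the same bounds. The main
estimate is a telescoping sum. Positivity is read off from the Markov
semigroups of finitely many particles, with no approximating evolution of states.
\end{abstract}

\section{Introduction}

A configuration of particles in continuum is a locally finite set
$\ga\subset\X$, and $\Ga$ stands for the space of all configurations. The most
familiar conservative dynamics on $\Ga$ is the Kawasaki dynamics, where a jump
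displaces a single particle \cite{KLR,BKKK}. Here a jump displaces two
particles, according to the informal generator
\begin{multline}\label{gen}
(LF)(\ga)=\sum_{\{x_1,x_2\}\subset\ga}\int_{(\X)^2}c(x_1,x_2,y_1,y_2)\\
\times\bigl(F(\ga\setminus\{x_1,x_2\}\cup\{y_1,y_2\})-F(\ga)\bigr)\,dy_1dy_2 .
\end{multline}
The rate $c\ge0$ is measurable, symmetric in $x_1,x_2$, and symmetric in
$y_1,y_2$.

Finkelshtein, Kondratiev, Kutoviy and Lytvynov treated equilibrium dynamics of
this type in \cite{FKKL1} and the non-equilibrium case in \cite{FKKL2}. They
constructed an evolution $V(t)$ of functions of finite configurations
(quasi-observables) and, by duality, an evolution $k_0\mapsto k_t$ on a finite
time interval. Their main result \cite[Theorems 3.6 and 3.9]{FKKL2} is that
$k_t$ solves the hierarchy associated with \eqref{gen} and is the correlation
functional of a unique probability measure, provided $k_0$ is such a functional.
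In \cite{FKKL2}, the bound on $V(t)$ comes from summing an iterated Duhamel
expansion. To prove positivity, the initial measure is projected to a bounded
volume and cut off in the number of particles. The resulting densities are
evolved by adjoint semigroups and converted to correlation functionals. Then both
cut-offs are removed and Lenard's theorems \cite{Len73,Len75} are applied.

Abstract existence and convergence theorems for such hierarchies were later
obtained in \cite{Fin,Fri}. They rest on perturbation series in scales of Banach
spaces and leave positivity as a separate problem. For related models that
problem is again solved by means of auxiliary evolutions, see e.g.\
\cite{BKKK,FK}.

Our proof works with quasi-observables throughout. Let $(KG)(\ga)$ be the sum of $G$ over
the finite subsets of $\ga$, and let $L_0$ be the restriction of $L$ to finite
configurations. Then positivity is the chain of implications
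\[
KG\ge0\ \Longrightarrow\ KV(t)G=e^{tL_0}KG\ge0\ \Longrightarrow\
\pair{G}{k_t}=\pair{V(t)G}{k_0}\ge0 .
\]
The first step concerns bounded operators and finitely many particles. The
second concerns the initial measure alone. The bound on $V(t)$, which makes the
pairing meaningful, follows from the monotonicity in time of a weighted finite
sum. The only result on existence of measures that we use is Kolmogorov's
extension theorem.

Several ideas are borrowed. The spaces, the splitting of the generator and the
time-dependent weight are those of \cite{FKKL2}; such weights are typical of
Ovsyannikov's method, see \cite{Fin}. The identity $KV(t)=e^{tL_0}K$ occurs inside
the approximation argument of \cite{FKKL2}, and relations of this kind are known
for dual BBGKY hierarchies \cite{GF}. Testing positivity on quasi-observables
was done for the Glauber dynamics in \cite[Section~4]{FKK12}, in combination with
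an approximation of the semigroup. Our contribution is the shorter argument, in
which no result of these papers is assumed.

Section 2 fixes the notation and characterizes correlation functionals
(Proposition~\ref{moment}). In Section 3 we construct the evolutions of
quasi-observables (Theorem~\ref{th-qo}), of correlation functions
(Theorem~\ref{th-cf}) and of states (Theorem~\ref{th-st}). Section 4 deals with
the Vlasov-type limit (Theorem~\ref{th-V} and Proposition~\ref{conv-cf}) and with
the kinetic equation (Propositions~\ref{chaos} and~\ref{kin}).

\section{Preliminaries}

The letter $\La$ always denotes a bounded Borel subset of $\X$. We write
$\ga_\La=\ga\cap\La$, and $|\cdot|$ for cardinality. The $\sigma$-algebra on $\Ga$
is generated by the maps $\ga\mapsto|\ga_\La|$. Let $\Ga_0$ be the space of finite
configurations and $\Ga(\La)$ the space of finite subsets of $\La$. A measurable
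function $G$ on $\Ga_0$ is identified with a sequence of symmetric Borel functions
$G^\n$ on $(\X)^n$, $n\ge0$, called its components. The Lebesgue--Poisson measure
$\la$ and the associated pairing are given by
\[
\int_{\Ga_0}G\,d\la=\sum_{n=0}^\infty\frac1{n!}\int_{(\X)^n}G^\n dx,
\qquad \pair{G}{k}=\int_{\Ga_0}Gk\,d\la .
\]
Let $X_n$ and $Y_n$ be the subspaces of symmetric functions in $L^1((\X)^n)$ and
$L^\infty((\X)^n)$, respectively, with $X_0=Y_0=\R$. For $C>0$, the Banach spaces
$\LL_C$ and $\K_C$ are defined by the norms
\[
\|G\|_{\LL_C}=\sum_{n=0}^\infty\frac{C^n}{n!}\|G^\n\|_{X_n},\qquad
\|k\|_{\K_C}=\sup_{n\ge0}C^{-n}\|k^\n\|_{Y_n}.
\]
Under the pairing above, $\K_C$ is the dual of $\LL_C$.

We need two classes of test functions. The class $\D$ consists of all $G$ with
$G^\n\in X_n$ for every $n$ and $G^\n=0$ for large $n$. The class $\G$ consists of all
measurable $G$ such that $|G(\eta)|\le M^{1+|\eta|}\one_{\Ga(\La)}(\eta)$ for some
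$M$ and $\La$. Both lie in every $\LL_C$. Both contain the class $\Bbs$ of bounded
measurable functions that have finitely many non-zero components and vanish
outside some $\Ga(\La)$.

The $K$-transform (see \cite{Len75,KK}) and its inverse, given by
inclusion--exclusion, are
\[
(KG)(\ga)=\sum_{\eta\subset\ga,\ |\eta|<\infty}G(\eta),\qquad
(K^{-1}F)(\eta)=\sum_{\xi\subset\eta}(-1)^{|\eta\setminus\xi|}F(\xi).
\]
On $\Ga_0$ these sums are finite, and they respect equality $\la$-a.e. Let $\F$ be
the class of measurable $F$ on $\Ga$ such that $F(\ga)=F(\ga_\La)$ and
$|F(\ga)|\le M^{1+|\ga_\La|}$ for some $M$ and $\La$. For such $F$, the function
$K^{-1}F$ vanishes outside $\Ga(\La)$, since a point of $\eta\setminus\La$ makes the
terms cancel in pairs. Hence $K$ is a bijection of $\G$ onto $\F$.

A function $k\ge0$ is the \emph{correlation functional} of a probability measure
$\mu$ on $\Ga$ if
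\begin{equation}\label{corr}
\int_\Ga KG\,d\mu=\pair{G}{k}
\end{equation}
for all $G\in\Bbs$. By monotone convergence, \eqref{corr} then holds for all
measurable $G\ge0$. If $k\in\K_C$, it therefore holds for all $G\in\LL_C$.

Part (ii) of the next statement is an elementary case of the moment problem
solved by Lenard \cite{Len73,Len75}. We include its proof.

\begin{proposition}\label{moment}
Let $k\in\K_C$.

{\rm(i)} If $k$ is the correlation functional of a probability measure $\mu$, then
$\pair{H}{k}\ge0$ for each $H\in\LL_C$ such that $KH\ge0$ $\la$-a.e.\ on $\Ga_0$.

{\rm(ii)} If $k(\emptyset)=1$ and $\pair{G}{k}\ge0$ for each $G\in\G$ with $KG\ge0$,
then $k$ is the correlation functional of exactly one probability measure $\mu$,
and $\int|\ga_\La|^n\,d\mu<\infty$ for all $\La$ and $n$.
\end{proposition}

\begin{proof}
(i) The set $Z=\{\eta\in\Ga_0\mid(KH)(\eta)<0\}$ is $\la$-null, so
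$\mu(\ga_\La\in Z)\le\int K\one_Z\,d\mu=\pair{\one_Z}{k}=0$. Thus
\[
\pair{H\one_{\Ga(\La)}}{k}=\int_\Ga(KH)(\ga_\La)\,d\mu(\ga)\ge0 .
\]
Let $\La\nearrow\X$ and use dominated convergence.

(ii) The functional $\ell(F)=\pair{K^{-1}F}{k}$ on $\F$ is positive, and
$\ell(1)=k(\emptyset)=1$. Let $0\le F_m\nearrow F\in\F$, where all these functions
depend on $\ga_\La$ only. Then $K^{-1}F_m\to K^{-1}F$ pointwise, with the majorant
$\one_{\Ga(\La)}(\eta)\sum_{\xi\subset\eta}F(\xi)$, which belongs to $\G$. So
$\ell(F_m)\to\ell(F)$. Therefore, on functions of $\ga_\La$, the functional $\ell$
is the integral against a probability measure on $\Ga(\La)$. These measures are
consistent because $\ell$ does not depend on $\La$. A partition of $\X$ into unit
cubes $\La_j$ identifies $\Ga$ with the product of the standard Borel spaces
$\Ga(\La_j)$. Kolmogorov's theorem now gives a unique $\mu$ with
$\int F\,d\mu=\ell(F)$ for all $F\in\F$. This identity is \eqref{corr} for $G\in\G$,
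so it is equivalent to $k$ being the correlation functional of $\mu$. Finally,
$|\ga_\La|^n\in\F$.
\end{proof}

\section{Functional evolution}

Put
\begin{align*}
a_1(x_1,x_2)&=\int_{(\X)^2} c(x_1,x_2,y_1,y_2)\,dy_1dy_2,\\
a_2(x_1,x_2)&=\int_{(\X)^2} c(y_1,y_2,x_1,x_2)\,dy_1dy_2 .
\end{align*}
The assumptions of \cite{FKKL2} on the rate are
\begin{gather}
c_1:=\esssup a_1<\infty,\qquad a_2\le a_1\ \text{ a.e.},\label{A1}\\
c_3:=\esssup_x\int_\X a_1(x,y)\,dy<\infty,\qquad
c_4:=\esssup_x\int_\X a_2(x,y)\,dy<\infty.\label{A2}
\end{gather}
(The remaining assumption there, $c_2:=\esssup a_2<\infty$, follows from
\eqref{A1}.)

For a function $f$ of $x=(x_1,\dots,x_n)$ and for $i\ne j$, let
\begin{align*}
(P_{ij}f)(x)&=\int_{(\X)^2} c(x_i,x_j,y_1,y_2)\,f(x)\big|_{x_i=y_1,\,x_j=y_2}\,dy_1dy_2,\\
(L_{ij}f)(x)&=(P_{ij}f)(x)-a_1(x_i,x_j)f(x).
\end{align*}
Then $L_{ij}=L_{ji}$. Write $[n]=\{1,\dots,n\}$, and $x_I=(x_i)_{i\in I}$ for
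$I\subset[n]$. We set $\hL=L_0+W$, where
\begin{align*}
(L_0G)^\n&=L_0^\n G^\n=\sum_{i<j}L_{ij}G^\n,\\
(WG)^\n&=W^\n G^{(n-1)}=\sum_{i\ne j}L_{ij}\bigl[G^{(n-1)}(x_{[n]\setminus j})\bigr].
\end{align*}
Both expressions vanish for $n\le1$. The operator $L_0$ is \eqref{gen} acting on
functions of finite configurations. The first proposition shows that $\hL$ is the
generator $K^{-1}LK$ of the evolution of quasi-observables.

\begin{proposition}\label{inter}
Let $c_1<\infty$. If all components of $G$ are essentially bounded, then
$K\hL G=L_0KG$ $\la$-a.e.\ on $\Ga_0$.
\end{proposition}

\begin{proof}
We have $(KG)^\n(x)=\sum_{I\subset[n]}G(x_I)$, and $L_{ij}[G(x_I)]=0$ unless $I$ meets
$\{i,j\}$. Collecting the remaining terms according to $J=I\cup\{i,j\}$, we get
\[
(L_0KG)^\n(x)=\sum_{J\subset[n]}\ \sum_{\{i,j\}\subset J}
L_{ij}\bigl[G(x_J)+G(x_{J\setminus i})+G(x_{J\setminus j})\bigr].
\]
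The inner sum is $(\hL G)(x_J)$.
\end{proof}

\begin{proposition}\label{bounds}
Let \eqref{A1} and \eqref{A2} hold. Then $L_0^\n$ and $W^\n$ are bounded both in the
$L^1$-norms and in the $L^\infty$-norms, and $e^{tL_0^\n}$ preserves positivity in $Y_n$.
Moreover, with $B=c_3+c_4$,
\begin{equation}\label{H}
\|e^{tL_0^\n}\|_{X_n\to X_n}\le1\quad(t\ge0),\qquad
\|W^\n\|_{X_{n-1}\to X_n}\le Bn(n-1).
\end{equation}
\end{proposition}

\begin{proof}
Clearly $\|L_{ij}f\|_\infty\le2c_1\|f\|_\infty$. For $f\ge0$, Tonelli's theorem gives
\begin{equation}\label{ton}
\int P_{ij}f\,dx=\int a_2(x_i,x_j)f(x)\,dx .
\end{equation}
Let $\kappa=\binom n2c_1$. The operator
$S=L_0^\n+\kappa=\sum_{i<j}\bigl(P_{ij}+c_1-a_1(x_i,x_j)\bigr)$ preserves positivity. By
\eqref{ton} and $a_2\le a_1$, we have $\|Sf\|_1\le\int S|f|\,dx\le\kappa\|f\|_1$. Hence
$e^{tL_0^\n}=e^{-\kappa t}e^{tS}$ preserves positivity and is a contraction in $X_n$.
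For $g\in X_{n-1}$, again by \eqref{ton}, each of the $n(n-1)$ terms of $W^\n g$ has
$L^1$-norm at most
\[
\int(a_1+a_2)(x_i,x_j)\,|g(x_{[n]\setminus j})|\,dx\le(c_3+c_4)\|g\|_{X_{n-1}}.\qedhere
\]
\end{proof}

As in \cite{FKKL2}, the next two theorems do not depend on the particular form of
the operators.

\begin{theorem}\label{th-qo}
Let $L_0^\n:X_n\to X_n$ and $W^\n:X_{n-1}\to X_n$ be any bounded operators satisfying
\eqref{H} for some $B\ge0$, and let $\hL=L_0+W$, with $(WG)^{(0)}=0$. For each
$G\in\LL_C$, the problem
\begin{equation}\label{cauchy}
\frac{d}{dt}G_t^\n=(\hL G_t)^\n\ \text{ in }X_n\quad(n\ge0),\qquad G_0=G,
\end{equation}
has a unique solution $G_t=V(t)G$, $t\ge0$. It satisfies
\begin{equation}\label{main}
\|V(t)G\|_{\LL_{\rho(t,C)}}\le\|G\|_{\LL_C},\qquad \rho(t,C)=\frac{C}{1+BCt}.
\end{equation}
\end{theorem}

\begin{proof}
The equations with $n\le N$ form a closed linear system in
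$X_0\oplus\dots\oplus X_N$ with a bounded generator $\hL_N$. So the solution exists, is
unique, and its components with $n\le N$ are given by $e^{t\hL_N}$.

Define non-negative functions $u_n(t)$ recursively by
\[
u_n(0)=\|G^\n\|_{X_n}/n!,\qquad u_n'=B(n-1)u_{n-1},\qquad u_{-1}=0 .
\]
By Duhamel's formula and \eqref{H},
\[
\|G_t^\n\|_{X_n}\le\|G^\n\|_{X_n}+Bn(n-1)\int_0^t\|G_s^{(n-1)}\|_{X_{n-1}}ds,
\]
so $\|G_t^\n\|_{X_n}/n!\le u_n(t)$ by induction. The function $\rho=\rho(t,C)$ solves
$\rho'=-B\rho^2$. Hence
\[
\frac{d}{dt}\sum_{n=0}^N\rho^nu_n
=B\sum_{n=0}^N\bigl((n-1)\rho^nu_{n-1}-n\rho^{n+1}u_n\bigr)
=-BN\rho^{N+1}u_N\le0 .
\]
Thus $\sum_{n\le N}\rho^nu_n\le\|G\|_{\LL_C}$ for every $N$, which gives \eqref{main}.
\end{proof}

\begin{theorem}\label{th-cf}
Under the assumptions of Theorem~\ref{th-qo}, let $k_0\in\K_{C_0}$, and put
\[
T=\frac1{BC_0},\qquad C_t=\frac{C_0}{1-BC_0t}\quad(0\le t<T).
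\]
For $0\le t<T$, the formula
\begin{equation}\label{dual}
\pair{G}{k_t}=\pair{V(t)G}{k_0},\qquad G\in\LL_{C_t},
\end{equation}
defines $k_t\in\K_{C_t}$ with $\|k_t\|_{\K_{C_t}}\le\|k_0\|_{\K_{C_0}}$. For each $G\in\D$,
and in particular for each $G\in\Bbs$,
\begin{equation}\label{weak}
\frac{d}{dt}\pair{G}{k_t}=\pair{\hL G}{k_t},\qquad 0\le t<T.
\end{equation}
\end{theorem}

\begin{proof}
Since $\rho(t,C_t)=C_0$, the operator $V(t)$ is a contraction from $\LL_{C_t}$ to
$\LL_{C_0}$. The first assertion follows by duality.

Let $G\in\D$, so that $\hL G\in\D$. As $\hL_N$ commutes with its exponential, the
identity $V(t)G=G+\int_0^tV(s)\hL G\,ds$ holds in each component. For $s\le t$ we have
$\|V(s)\hL G\|_{\LL_{C_0}}\le\|\hL G\|_{\LL_{C_t}}$. So we may pair the identity with $k_0$
and apply Fubini's theorem:
\[
\pair{G}{k_t}=\pair{G}{k_0}+\int_0^t\pair{\hL G}{k_s}\,ds .
\]
In particular, $\pair{G}{k_t}$ is continuous in $t$ for every $G\in\D$. Applied to
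$\hL G$, this shows that the integrand is continuous, and \eqref{weak} follows.
\end{proof}

\begin{remark}
Theorems~\ref{th-qo} and~\ref{th-cf} contain \cite[Theorems 3.5 and 3.6]{FKKL2}, and
$k_t$ is the function constructed there. The further assumptions made in that
paper, $B\ge1$ and $\|L_0^\n\|\le An(n-1)$, are not needed.
\end{remark}

We return to binary jumps and prove the main result, \cite[Theorem~3.9]{FKKL2}.

\begin{theorem}\label{th-st}
Let \eqref{A1} and \eqref{A2} hold. Let $k_0\in\K_{C_0}$ be the correlation functional
of a probability measure on $\Ga$, and let $0\le t<T=1/((c_3+c_4)C_0)$. Then
$k_t\in\K_{C_t}$ is the correlation functional of a unique probability measure $\mu_t$
on $\Ga$. All local moments of $\mu_t$ are finite.
\end{theorem}

\begin{proof}
We check the assumptions of Proposition~\ref{moment}(ii). Since
$\hL\one_{\{\emptyset\}}=0$, we have $k_t(\emptyset)=k_0(\emptyset)=1$.

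Let $G\in\G$ and $KG\ge0$. The components of $G$ are integrable and bounded. For
each $N$, the operators $\hL$, $L_0$ and $K$ act boundedly on
$Y_0\oplus\dots\oplus Y_N$. Hence the exponential series which gives the components of
$V(t)G$ with $n\le N$ converges in $L^\infty$ as well as in $L^1$, and we may apply $K$
term by term. By Propositions~\ref{inter} and~\ref{bounds},
\[
KV(t)G=\sum_{m=0}^\infty\frac{t^m}{m!}K\hL^mG=\sum_{m=0}^\infty\frac{t^m}{m!}L_0^mKG
=e^{tL_0}KG\ge0
\]
almost everywhere in each component. Also $V(t)G\in\LL_{C_0}$ by \eqref{main}.
Proposition~\ref{moment}(i), with $H=V(t)G$, now gives
$\pair{G}{k_t}=\pair{V(t)G}{k_0}\ge0$.
\end{proof}

\section{Vlasov-type scaling}

In the scaling scheme of \cite{FKK10,FKKL2}, the rate is multiplied by $\eps$ and the
density by $\eps^{-1}$. With $(R_\eps G)(\eta)=\eps^{|\eta|}G(\eta)$, the renormalized
generator is
\[
R_\eps^{-1}(\eps\hL)R_\eps=\eps L_0+W,
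\]
because $L_0$ preserves the index of a component and $W$ raises it by one. If $L_0$
and $W$ satisfy \eqref{H}, then so do $\eps L_0$ and $W$, for every $\eps\ge0$ and with the
same $B$. Let $V_\eps(t)$ be the corresponding evolution from Theorem~\ref{th-qo}. The
value $\eps=0$ gives the limiting evolution, generated by $W$.

\begin{theorem}\label{th-V}
Let the assumptions of Theorem~\ref{th-qo} hold, let $C,\tau>0$, and let
$0<r<\rho(\tau,C)$. Then
\[
\delta(\eps):=\sup_{0\le t\le\tau}\|V_\eps(t)-V_0(t)\|_{\LL_C\to\LL_r}\to0
\quad\text{as }\eps\to0 .
\]
Consequently, if $G_\eps\to G$ in $\LL_C$, then $V_\eps(t)G_\eps\to V_0(t)G$ in $\LL_r$,
uniformly in $t\in[0,\tau]$.
\end{theorem}

\begin{proof}
Put $q=r/\rho(\tau,C)<1$ and fix $N$. By \eqref{main}, the components with $n>N$
contribute at most $2q^N$ to $\delta(\eps)$. On the components with $n\le N$, the operator
$V_\eps(t)$ is the exponential of the bounded operator $t(\eps L_0+W)_N$. It therefore
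converges in norm as $\eps\to0$, uniformly in $t\le\tau$. Hence
$\limsup_{\eps\to0}\delta(\eps)\le2q^N$ for every $N$. The last assertion follows from
\[
\|V_\eps(t)G_\eps-V_0(t)G\|_{\LL_r}\le\|G_\eps-G\|_{\LL_C}+\delta(\eps)\|G\|_{\LL_C}.\qedhere
\]
\end{proof}

For $\eps\ge0$ and $k_0^\eps\in\K_{C_0}$, let $k_t^\eps$, $0\le t<T$, be given by
Theorem~\ref{th-cf} for the generator $\eps L_0+W$.

\begin{proposition}\label{conv-cf}
Let $k_0^\eps\to k_0^0$ in $\K_{C_0}$ as $\eps\to0$. Let $0<\tau<T$ and $C>C_\tau$. Then
$k_t^\eps\to k_t^0$ in the norm of $\K_C$, uniformly in $t\in[0,\tau]$.
\end{proposition}

\begin{proof}
We have $\rho(\tau,C)>\rho(\tau,C_\tau)=C_0$, so Theorem~\ref{th-V} applies with $r=C_0$.
By \eqref{dual} and \eqref{main},
\[
\|k_t^\eps-k_t^0\|_{\K_C}\le\|k_0^\eps-k_0^0\|_{\K_{C_0}}+\delta(\eps)\|k_0^0\|_{\K_{C_0}}.\qedhere
\]
\end{proof}

These two statements contain \cite[Theorem 4.3 and Proposition 4.4]{FKKL2}, where the
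convergence of correlation functions is weak. Convergence in norm was obtained in
an abstract setting, by estimating perturbation series, in \cite{Fin}.

From now on $W$ is the operator of binary jumps, and \eqref{A1} and \eqref{A2} hold.
The kinetic equation is
\begin{equation}\label{kineq}
\frac{d}{dt}p_t=\upsilon(p_t),\qquad \upsilon(p)=g(p)-p\,\nu(p),
\end{equation}
where
\begin{align*}
g(p)(x)&=\int_{(\X)^3}c(y_1,y_2,x,z)\,p(y_1)p(y_2)\,dy_1dy_2dz,\\
\nu(p)(x)&=\int_\X a_1(x,y)p(y)\,dy .
\end{align*}
By \eqref{A2}, $\upsilon$ is a bounded quadratic map of $L^\infty(\X)$. A solution of
\eqref{kineq} means a continuously differentiable $L^\infty(\X)$-valued function. We
write $e_\la(p,\eta)=\prod_{x\in\eta}p(x)$.

\begin{proposition}\label{chaos}
Let $p_t$ solve \eqref{kineq} on $[0,\tau]$, where $\tau<T$ and $\|p_0\|_\infty\le C_0$. If
$k_0^0=e_\la(p_0)$, then $k_t^0=e_\la(p_t)$ for all $t\in[0,\tau]$.
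\end{proposition}

\begin{proof}
Let $G\in\D$ have a single non-zero component $G^\n$, $n\ge1$. The $(n+1)n$ terms of
$W^{(n+1)}G^\n$ have the same integral against $p_t^{\otimes(n+1)}$, and so
\[
\pair{WG}{e_\la(p_t)}=\frac{(n+1)n}{(n+1)!}\int G^\n\,
\bigl(\upsilon(p_t)\otimes p_t^{\otimes(n-1)}\bigr)\,dx=\frac{d}{dt}\pair{G}{e_\la(p_t)} .
\]
The difference $h_t=k_t^0-e_\la(p_t)$ is bounded in some $\K_C$ on $[0,\tau]$, and
$h_t^{(0)}=0$. By \eqref{weak} and the last formula, the $m$-th derivative of
$f(t)=\pair{G}{h_t}$ is $\pair{W^mG}{h_t}$. By \eqref{H},
\begin{align*}
\|W^mG\|_{\LL_C}&\le(BC)^m\,n(n+1)\cdots(n+m-1)\,\|G\|_{\LL_C}\\
&\le m!\,(2BC)^m\,2^n\|G\|_{\LL_C}.
\end{align*}
Thus $f$ is real analytic on $[0,\tau]$. All its derivatives vanish at $0$, since
$h_0=0$. Hence $f=0$.
\end{proof}

The last statement is \cite[Proposition 4.6]{FKKL2}. (The condition $c_3<\infty$ is not
listed there, but is used in the proof.) We obtain it by the device of Wild
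\cite{Wild}, which makes the loss term linear.

\begin{proposition}\label{kin}
Suppose, in addition, that
\begin{equation}\label{A3}
\int_{(\X)^2}c(y,u,x,z)\,du\,dz\le a_1(x,y)\quad\text{for a.a. }x,y .
\end{equation}
If $0\le p_0\le C$, then on every interval $[0,\tau]$ equation \eqref{kineq} has a unique
solution with $0\le p_t\le C$.
\end{proposition}

\begin{proof}
Let $E=\{p\in L^\infty(\X)\mid0\le p\le C\}$ and fix $\kappa>Cc_3$. For $p\in E$ we have
$0\le\nu(p)\le\kappa$ and, by \eqref{A3}, $0\le g(p)\le C\nu(p)$. Hence
\[
\Phi(p):=p+\upsilon(p)/\kappa=\bigl(1-\nu(p)/\kappa\bigr)p+g(p)/\kappa
\]
maps $E$ into $E$. It is Lipschitz on $E$, with some constant $M$. Equation
\eqref{kineq} is equivalent to
\[
p_t=e^{-\kappa t}p_0+\int_0^t\kappa e^{-\kappa(t-s)}\Phi(p_s)\,ds .
\]
The right-hand side is an average of elements of the closed convex set $E$, so it
defines a map of $C([0,\tau],E)$ into itself. The $m$-th iterate of this map has
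Lipschitz constant at most $(\kappa M\tau)^m/m!$. Therefore the map has a unique fixed
point.
\end{proof}

\end{document}
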